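\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\e{\epsilon}
\def\a{\alpha}
\def\pt{\partial_t}
\def\px{\partial_x}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cU{\mathcal U}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\en{\mathfrak e_\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Parabolic scaling of a stochastic wave map: fluctuations for an arbitrary co-normal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a damped wave map from the line into $\mathbb S^2$, driven by a co-normal Gaussian noise, whose parabolic rescaling converges to the harmonic map heat flow. We prove a central limit theorem for every spatially homogeneous noise with continuous covariance, and for well-prepared data of finite energy. Besides the original noise, the fluctuations contain two new independent noises, whose covariances we compute explicitly. For fractional noise, the theorem of Cerrai and Xie for Hurst index $H>1/2$ is thereby extended to all $H\in(0,1)$. When $H\leq 1/2$, the fluctuations have size $\e^{3/4}$ and solve a different equation. A second transition occurs at $H=3/4$, in the next order.
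\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On large space-time scales, a damped wave map behaves like the harmonic map heat flow. A noise that rotates its velocity does no work on it, but converts part of the coherent motion into microscopic oscillations. This paper describes how these oscillations act back on the large scales.

The model is the equation
\[
\pt^2u+|\pt u|^2u=\px^2u+|\px u|^2u-\gamma\,\pt u+(u\times\pt u)\circ\pt w,\qquad u:\R^+\times\R\to\mathbb S^2,
\]
where $\gamma>0$ and $w$ is a spatially homogeneous Wiener process with covariance function $\Gamma$. In It\^o form, the rescaled map $u_\e(t,x)=u(t/\e,x/\sqrt\e)$ solves
\begin{equation}\label{SPDE}
\left\{\begin{array}{l}
\e\,\pt^2u_\e+\gamma_0\,\pt u_\e=\px^2u_\e+\big(|\px u_\e|^2-\e|\pt u_\e|^2\big)u_\e+\sqrt\e\,(u_\e\times\pt u_\e)\,\pt w^\e,\\[6pt]
u_\e(0)=u_0^\e,\qquad \pt u_\e(0)=v_0^\e.
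\end{array}\right.
\end{equation}
Here $w^\e$ has covariance $\Gamma(\cdot/\sqrt\e)$ and $\gamma_0:=\gamma+\Gamma(0)/2$.

This problem was introduced by Cerrai and Xie \cite{CX}, after the study of small-mass limits under an $L^2$ constraint in \cite{BC,CX2}. They proved that $u_\e$ converges to the solution, from now on denoted by $u$, of
\begin{equation}\label{heat}
\gamma_0\,\pt u=\px^2u+|\px u|^2u,\qquad u(0)=u_0.
\end{equation}
For the limit without noise see \cite{JLTZ}. When $w$ is a mollification of a fractional noise $w^H$ with $H\in(1/2,1)$, they also showed that $\e^{H/2-1}(u_\e-u)$ converges in $L^2(0,T;L^2(\R))$ to the solution of
\begin{equation}\label{limH}
\cL\varrho=(u\times\pt u)\,\pt w^H,
\end{equation}
where $\cL$ is the linearization of \eqref{heat} at $u$. Their proof needs $H>1/2$ and bounds on three derivatives of $u^\e_0$. In particular, it covers no noise with integrable covariance. We know of no other result on the fluctuations of \eqref{SPDE}.

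\smallskip

Our first contribution is a central limit theorem for \emph{every} continuous covariance $\Gamma$ (Theorem \ref{CLT}). The assumptions on the data are met by any fixed $(u_0,v_0)$ of finite energy. We show that $u_\e-u$ is close in law to a sum $\varrho_\e+\zeta_\e$ of independent Gaussian processes. The first one is the linear response to $w^\e$. The second one is driven by two new noises, directed along $u\times\pt u$ and along $\pt u$, with covariances
\begin{equation}\label{Gammas}
\Gamma^\perp:=\frac{\Gamma^3}{4\gamma_0^2-\Gamma^2},\qquad\qquad \Gamma^\parallel:=\frac{2\gamma_0\,\Gamma^2}{4\gamma_0^2-\Gamma^2}.
\end{equation}
The theorem identifies $\zeta_\e$ at its own scale, even when it is much smaller than $\varrho_\e$.

\smallskip

Our second contribution is the resulting picture for fractional noise (Theorems \ref{frac} and \ref{second}). For $H>1/2$ we obtain \eqref{limH} for data of finite energy. For every $H\leq1/2$, and also for every integrable $\Gamma$, the process $\e^{-3/4}(u_\e-u)$ converges in law to the solution of
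\begin{equation}\label{limW}
\cL\varrho=\sigma_1\,(u\times\pt u)\,\pt W_1+\sigma_2\,\pt u\,\pt W_2,
\end{equation}
where $\pt W_1,\pt W_2$ are independent standard space-time white noises. The constants are explicit and $\sigma_2>0$. Thus the conclusion of \cite{CX} does not extend to $H=1/2$, and for $H<1/2$ the normalization changes as well. All limits hold in $L^2(0,T;H^\a(\R))$ for every $\a<1/2$, with convergence of second moments.

\smallskip

As in \cite{CX}, we reduce the problem to the stochastic integral of $u_\e\times\pt u_\e$. The difficulty is that $\pt u_\e$ does not converge strongly \cite[Theorem 3.4]{CX}, so that we need the two-point function of its oscillations. We obtain it from the energy identity for the quadratic form with kernel $\Gamma^n$. The It\^o correction in this identity is the form with kernel $\Gamma^{n+1}$, applied to the rotated velocity. The resulting hierarchy can be summed because $|\Gamma|<2\gamma_0$, and its sum is \eqref{Gammas}. No second derivative of $u_\e$ is estimated.

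Related ideas appear elsewhere. Closed equations for two-point functions are used for harmonic chains with conservative noise in \cite{BOS}. An effective variance arises for the stochastic heat equation in \cite{GRZ}, and an additional independent noise in the finite-dimensional small-mass limit in \cite{LXYZ}. The threshold $H=3/4$ is the familiar one for square integrability of the covariance \cite{BM}.

\smallskip

Along the way, we improve the mean-square rate $\e^{3/2-H-}$, obtained in \cite{CX} for the convergence in $C([0,T];L^2(\R))\cap L^2(0,T;H^1(\R))$, to the optimal rate $\e$, for every noise (Theorem \ref{LLN}). We do not give a rate in the central limit theorem. For $H\leq 1/2$ we do not describe the fluctuations when the data fail to converge in energy, but we show that \eqref{limW} can then be false.

\section{Notations, assumptions and preliminaries}

We fix $T>0$ and $\a\in[0,1/2)$, and take $\e\in(0,1)$. Constants never depend on $\e$. We write $|\cdot|_p$ for the norm of $L^p(\R)$, $\ip{\cdot,\cdot}$ for the duality in $x$, and $\hat h(\xi)=\int e^{-ix\xi}h(x)dx$. We set
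\[
X_r:=L^2(0,T;H^r(\R)),\qquad Y:=L^2(0,T;L^1(\R)),\qquad \cD:=C_c^\infty((0,T)\times\R),
\]
for scalar or $\R^3$-valued functions. The norm of $X_r$ is $\|\cdot\|_r$, and $(\cdot,\cdot)$ is the duality between $X_r$ and $X_{-r}$. The notation $Z_\e=\cO(r_\e)$ means that $\E|Z_\e|^p\lesssim_p r_\e^p$ for every $p\in[1,\infty)$.

We denote by $\cW(Z,Z')$ the quadratic Wasserstein distance between the laws of two random variables in a Hilbert space, which is $X_\a$ unless otherwise stated. Convergence for $\cW$ is equivalent to convergence in law together with convergence of the second moment of the norm.

\subsection{The noise}

Let $\mu\neq0$ be any finite symmetric measure on $\R$, and let
\[
\Gamma(x)=\int e^{-ix\xi}\mu(d\xi),\qquad c_0:=\Gamma(0)<2\gamma_0 .
\]
For a covariance $G$ we write $G_\e:=G(\cdot/\sqrt\e)$, and $\mu_\e$ is the spectral measure of $\Gamma_\e$. As in \cite{PZ},
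\[
w^\e(t,x)=\sum_je_j(x)B_j(t),\qquad e_j(x)=\int e^{-ix\xi}\ell_j(\xi)\mu_\e(d\xi),\qquad\sum_je_j(x)e_j(y)=\Gamma_\e(x-y).
\]
The $B_j$ are independent Brownian motions, and $\{\ell_j\}$ is an orthonormal basis of the real space of those $\ell\in L^2(\mu_\e)$ with $\ell(-\xi)=\overline{\ell(\xi)}$. The functions in \eqref{Gammas} are positive definite, because
\begin{equation}\label{series}
\Gamma^\perp=\sum_{n\geq3\text{ odd}}(2\gamma_0)^{1-n}\Gamma^n,\qquad \Gamma^\parallel=\sum_{n\geq2\text{ even}}(2\gamma_0)^{1-n}\Gamma^n.
\end{equation}

For a real, continuous, positive definite $G$, we set $[g,h]_G:=\ip{g,G*h}$ and $[h]_G^2:=[h,h]_G$. When $G=\Gamma_\e^n$ we write $[\cdot]_n$. Then
\begin{equation}\label{forms}
[h]_G^2\leq G(0)|h|_1^2,\qquad [h]_G^2\leq|G|_1|h|_2^2,\qquad \sum_j[he_j]_G^2=[h]^2_{G\Gamma_\e},\qquad\sum_j\ip{h,e_j}^2=[h]_1^2.
\end{equation}
Let $k$ be the Bessel kernel given by $\hat k(\xi)=(1+\xi^2)^{\a-1}$, so that $[h]_k=|h|_{H^{\a-1}}$. It is continuous, strictly positive and exponentially decaying. The size of the new noises will be $b_\e$, where
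\[
\beta_\e:=\int_{-1}^1\Gamma_\e^2\,dx,\qquad\qquad b_\e^2:=\e\,\beta_\e=\e^{3/2}\int_{|x|\leq\e^{-1/2}}\Gamma^2\,dx.
\]

\begin{Lemma}\label{kernel}
We have $\sqrt\e\lesssim\beta_\e\lesssim1$ and $|k\Gamma_\e^2|_1\asymp\beta_\e$. If $h$ is supported in $[-R,R]$, then
\begin{align}
|\Gamma_\e^n*h|_\infty&\leq c_R\,c_0^{n-1}\sqrt{\beta_\e}\,|h|_2,\qquad n\geq1,\label{K1}\\
[h]_n^2&\leq c_R\,c_0^{n-2}\beta_\e\,|h|_2^2,\qquad\ \ \ n\geq2.\label{K2}
\end{align}
\end{Lemma}

\begin{proof}
The first claim holds because $\Gamma$ is bounded and continuous, with $\Gamma(0)>0$. The functions $\lambda(x)=(1-|x|)_+$ and $\Gamma_\e^2$ are positive definite, so $\lambda*\Gamma_\e^2$ is maximal at the origin. Hence $\int_I\Gamma_\e^2\leq2\beta_\e$ for every interval $I$ of length one. The other claims follow by summing over such intervals, and from the Cauchy--Schwarz and Young inequalities.
\end{proof}

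\subsection{The initial conditions and the solutions}

Let $M$ be the set of maps $\R\to\mathbb S^2$ whose derivative belongs to $L^2(\R)$. The initial data are deterministic.

\begin{Hypothesis}\label{H1}
We have $u_0,u_0^\e\in M$, $u_0^\e-u_0\in L^2(\R)$, $u_0^\e\cdot v_0^\e=0$, and $|Du_0^\e|_2^2+\e|v_0^\e|_2^2\lesssim1$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
We have $|u_0^\e-u_0|_2\lesssim\sqrt\e$.
\end{Hypothesis}

\begin{Hypothesis}\label{H3}
As $\e\to0$, we have $Du_0^\e\to Du_0$ and $\sqrt\e\,v_0^\e\to0$ in $L^2(\R)$.
\end{Hypothesis}

A \emph{solution} of \eqref{SPDE} is an adapted pair $(u_\e,v_\e)$ with weakly continuous paths in $H^1_{\rm loc}\times L^2_{\rm loc}$, such that $|u_\e|=1$, $v_\e=\pt u_\e$, and \eqref{SPDE} holds when tested against $C_c^\infty(\R)$. The stochastic basis may depend on $\e$. If $\mu$ has a density and a finite second moment, and $Du_0^\e,v_0^\e\in H^1(\R)$, there is a unique strong solution; see \cite{BO07} and \cite[Section 2.2]{CX}. Lemma \ref{existence} provides a solution in the general case. Our results apply to every solution.

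\subsection{The linearized equation}

By Lemma \ref{flow}, the solution $u$ of \eqref{heat} is smooth for $t>0$, and satisfies $\sup_t|\px u(t)|_2<\infty$ and $\pt u,\px^2u\in X_0$. If $u_0$ is not constant, then $\pt u$ does not vanish identically on any $(0,\tau)\times\R$, since a geodesic that belongs to $M$ is constant. We set
\[
\cL:=\gamma_0\pt-\px^2-L,\qquad L\rho:=|\px u|^2\rho+2(\px u\cdot\px\rho)u,\qquad L^*\psi=|\px u|^2\psi-2\px\big((u\cdot\psi)\px u\big).
\]
Let $\psi=\Psi g$ solve the backward problem
\begin{equation}\label{back}
-\gamma_0\pt\psi=\px^2\psi+L^*\psi+g,\qquad\psi(T)=0,
\end{equation}
and define $\cU_sh$ by $(\cU_sh,g)=\ip{h,\Psi g(s)}$. Thus $\cU_sh$ vanishes before time $s$, and afterwards it solves $\cL\rho=0$ with $\gamma_0\rho(s)=h$.

\begin{Lemma}\label{linear}
For $r\in[0,1]$, the map $\Psi:X_{-r}\to C([0,T];H^{1-r})$ is bounded, and $\|\pt\Psi g\|_0+\|\Psi g\|_2\lesssim\|g\|_0$. Moreover, $\|\cU_sh\|_r\lesssim|h|_{H^{r-1}}$, and the reverse inequality holds for $s\leq T/2$. The map $(s,h)\mapsto\cU_sh$ is continuous from $[0,T]\times H^{\a-1}$ to $X_\a$.
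\end{Lemma}

\begin{proof}
From $|\psi|_\infty^2\lesssim|\psi|_2|\px\psi|_2$ we get
\[
|L^*\psi|_{H^{-1}}\lesssim|\psi|_2^{1/2}|\psi|_{H^1}^{1/2},\qquad|L^*\psi|_2\lesssim(1+|\px^2u|_2)\,|\psi|_{H^1}.
\]
Hence the parabolic energy estimates in $L^2$ and $H^1$, with Gronwall's lemma, give the well-posedness of \eqref{back} and the bounds on $\Psi$ for $r=1$ and $r=0$. Interpolation and duality give the other upper bounds.

If $s\leq T/2$, the function $\frac{T-t}{T-s}e^{|t-s|\px^2}\varphi$ is of the form $\Psi g$, with $\|g\|_{-r}\lesssim|\varphi|_{H^{1-r}}$. Indeed, this follows from the last display for $r=0,1$, and then by interpolation. Since $\ip{h,\varphi}=(\cU_sh,g)$, we get the reverse inequality.

For $h\in L^2$, the bound on $\pt\Psi g$ gives $\|\cU_sh-\cU_{s'}h\|_0\lesssim|s-s'|^{1/2}|h|_2$. Continuity follows by interpolation with the bound in $X_1$, and by density.
\end{proof}

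Let $W$ be a spatially homogeneous Wiener process with spectral measure $\nu$, and let $\Theta$ be predictable. The solution of $\cL\rho=\Theta\,\pt W$, $\rho(0)=\rho_0$, is
\[
\rho=\gamma_0\,\cU_0\rho_0+\cI(\Theta,W),\qquad\cI(\Theta,W):=\int_0^T\cU_s\big(\Theta(s)\,dW(s)\big).
\]
The It\^o isometry and Lemma \ref{linear} give
\begin{equation}\label{iso}
\E\int_0^{T/2}\!\!\int(\hat k*\nu)|\hat\Theta|^2d\xi\,dt\lesssim\E\|\cI(\Theta,W)\|_\a^2\lesssim\E\int_0^T\!\!\int(\hat k*\nu)|\hat\Theta|^2d\xi\,dt.
\end{equation}
If $W$ has a continuous covariance $G$, the inner integral equals $2\pi[\Theta]^2_{kG}$. We shall write
\[
N_\e(\Theta):=\E\int_0^T[\Theta]^2_{k\Gamma_\e}dt=\E\int_0^T\sum_j|\Theta e_j|^2_{H^{\a-1}}dt.
\]

\subsection{Noise of fractional type}

The following condition is used only to obtain explicit limits.

\begin{Hypothesis}\label{H4}
The measure $\mu$ has a density $m$, which is bounded outside every neighborhood of the origin. Moreover, $|\xi|^{2H-1}m(\xi)\to a_H$ as $\xi\to0$, for some $H\in(0,1)$ and $a_H>0$.
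\end{Hypothesis}

For $H\leq1/2$ we put $m(0):=\lim_{\xi\to0}m(\xi)$. We denote by $w^H$ the noise with spectral density $a_H|\xi|^{1-2H}$. Hypothesis \ref{H4} holds for the noise of \cite{CX}, which is
\begin{equation}\label{coupling}
w^\e=\e^{(1-H)/2}\,\eta_\e*w^H,\qquad\eta_\e:=\e^{-1/2}\eta(\cdot/\sqrt\e),
\end{equation}
for an even probability density $\eta$ with $|\hat\eta(\xi)|\lesssim|\xi|^b$ at infinity, $b<H-2$.

\section{Main results}

\subsection{A law of large numbers with optimal rate}

\begin{Theorem}\label{LLN}
Let $\Delta_\e^2:=\sup_{t\leq T}|u_\e(t)-u(t)|_2^2+\|u_\e-u\|_1^2$. Under Hypothesis \ref{H1},
\[
\Delta_\e=\cO\big(\sqrt\e+|u_0^\e-u_0|_2\big).
\]
If Hypotheses \ref{H2} and \ref{H3} also hold and $u_0$ is not constant, then $\liminf_{\e\to0}\e^{-1}\E\Delta_\e^2>0$.
\end{Theorem}

\subsection{A central limit theorem for an arbitrary noise}

To account for the initial layer, we let $\bar u_\e$ solve the deterministic linear problem
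\begin{equation}\label{ubar}
\e\,\pt^2\bar u_\e+\gamma_0\,\pt\bar u_\e=\px^2\bar u_\e+|\px u|^2u,\qquad\bar u_\e(0)=u_0^\e,\quad\pt\bar u_\e(0)=v_0^\e,
\end{equation}
and we set $\bar v_\e:=\pt\bar u_\e$. We define two Gaussian processes by
\begin{align}
\cL\varrho_\e&=\sqrt\e\,(u\times\bar v_\e)\,\pt w^\e,&\varrho_\e(0)&=\iota_\e:=u_0^\e-u_0+\frac{\e}{\gamma_0}v_0^\e,\label{rho}\\
\cL\zeta_\e&=\sqrt\e\,(u\times\pt u)\,\pt W_\e^\perp+\sqrt\e\,\pt u\,\pt W_\e^\parallel,&\zeta_\e(0)&=0.\notag
\end{align}
Here $W^\perp_\e$ and $W^\parallel_\e$ have covariances $\Gamma^\perp_\e$ and $\Gamma^\parallel_\e$, and are independent of each other and of $w^\e$. We put $s_\e^2:=\E\|\varrho_\e-\E\varrho_\e\|_\a^2$.

\begin{Theorem}\label{CLT}
Let $\mu\neq0$ be any finite spectral measure. Under Hypotheses \ref{H1} and \ref{H2},
\begin{equation}\label{size}
\E\|u_\e-u-\varrho_\e\|_\a^2\lesssim b_\e^2.
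\end{equation}
If Hypothesis \ref{H3} also holds, then
\begin{equation}\label{main}
\cW(u_\e-u-\varrho_\e,\,\zeta_\e)=o(b_\e),\qquad\quad\cW(u_\e-u,\,\varrho_\e+\zeta_\e)=o(s_\e+b_\e).
\end{equation}
More generally, let $\Xi_\e=\sum_j\int_0^Th_j^\e\,dB_j$ have deterministic integrands in a separable Hilbert space $\mathcal K$, with $\E|\Xi_\e|^2\leq1$. Then, in $\mathcal K\times X_\a$,
\begin{equation}\label{joint}
\lim_{\e\to0}\cW\Big(\big(\Xi_\e,\,b_\e^{-1}(u_\e-u-\varrho_\e)\big),\ \big(\Xi_\e,\,b_\e^{-1}\zeta_\e\big)\Big)=0.
\end{equation}
Finally, $\E\|\zeta_\e\|_\a^2\asymp b_\e^2$ if $u_0$ is not constant.
\end{Theorem}

By the last statement, both errors in \eqref{main} are negligible with respect to the standard deviation of the Gaussian approximation.

\begin{Remark}\label{nolayer}
Suppose that the data do not depend on $\e$. Then Theorem \ref{CLT} remains true with $\pt u$ in place of $\bar v_\e$ in \eqref{rho}, if either Hypothesis \ref{H4} holds or $Du_0\in H^{1/4}(\R)$. This is proved in Subsection \ref{sec-layer}.
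\end{Remark}

\subsection{The whole range of Hurst indices}

\begin{Theorem}\label{frac}
Assume Hypotheses \ref{H1} and \ref{H4}.
\begin{enumerate}
\item[1.] Let $H>1/2$ and $|u_0^\e-u_0|_2=o(\sqrt\e)$. Then $\e^{H/2-1}(u_\e-u)$ converges for $\cW$ if and only if $\e^{H/2-1}\iota_\e$ has a limit $\varrho_0$ in $H^{\a-1}(\R)$. In that case the limit solves \eqref{limH}, with $\varrho(0)=\varrho_0$. For the noise \eqref{coupling}, the convergence holds in $L^2(\Omega;X_\a)$.
\item[2.] Let $H\leq1/2$. Assume Hypotheses \ref{H2} and \ref{H3}, and $\e^{-3/4}\iota_\e\to\varrho_0$ in $H^{\a-1}(\R)$. Then $\e^{-3/4}(u_\e-u)$ converges for $\cW$ to the solution of \eqref{limW}, with $\varrho(0)=\varrho_0$ and
\[
\sigma_1^2=2\pi\,m(0)+\int_\R\frac{\Gamma^3}{4\gamma_0^2-\Gamma^2}\,dx,\qquad\quad\sigma_2^2=\int_\R\frac{2\gamma_0\,\Gamma^2}{4\gamma_0^2-\Gamma^2}\,dx.
\]
This remains true if Hypothesis \ref{H4} is replaced by $\Gamma\in L^1(\R)$, with $2\pi m(0)=\int\Gamma$.
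\end{enumerate}
\end{Theorem}

For fixed data of finite energy, all the conditions on the data hold, with $\varrho_0=0$. The next result gives the fluctuations that remain after the linear response is subtracted.

\begin{Theorem}\label{second}
Assume Hypotheses \ref{H1}--\ref{H4}, and let $Z_\e:=u_\e-u-\varrho_\e$. The following limits hold for $\cW$, with zero initial condition in the limiting equations.
\begin{enumerate}
\item[1.] If $H<3/4$, then $\e^{-3/4}Z_\e$ converges to the solution of \eqref{limW}, with $\sigma_1^2=\int\Gamma^\perp$ and $\sigma_2^2=\int\Gamma^\parallel$.
\item[2.] If $H=3/4$, then $\e^{-3/4}|\log\e|^{-1/2}Z_\e$ converges to the solution of \eqref{limW}, with $\sigma_1=0$ and $\sigma_2^2=\pi a_H^2/\gamma_0$.
\item[3.] If $H>3/4$, then $\e^{H-3/2}Z_\e$ converges to the solution of $\cL\varrho=\pt u\,\pt W$. Here $W$ is the fractional noise of index $2H-1$ with spectral density
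\[
\frac{a_H^2c_H}{2\gamma_0}\,|\xi|^{3-4H},\qquad c_H:=\int_\R|y|^{1-2H}|1-y|^{1-2H}dy.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
1. The statement of \cite[Theorem 3.5]{CX} has no smallness condition on $\e^{H/2}v_0^\e$, but one is needed. Take $u_0^\e=u_0$ smooth and $v_0^\e=\e^{-1/2}v_0$, with $v_0\neq0$ smooth, tangent and compactly supported. Then \eqref{mean} below shows that the mean of $\e^{H/2-1}(u_\e-u)$ diverges. Once this condition is added, that theorem is contained in Theorem \ref{frac}.

2. Let $H=1/2$, let $u_0$ be nonconstant, and let $u_\e$ be the strong solution with noise \eqref{coupling}. Then $\e^{-3/4}(u_\e-u)$ does not converge in probability. Otherwise $\e^{-3/4}Z_\e$ would do so, because $\e^{-3/4}\varrho_\e$ converges in mean square (Subsection \ref{sec-frac}). Its limit would be a function of $w^{1/2}$, and independent of $w^{1/2}$ by \eqref{joint}. It would then be deterministic, contrary to Theorem \ref{second}.
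\end{Remark}

\section{Uniform estimates}

From now on Hypothesis \ref{H1} is in force. We write
\[
\theta_\e:=u_\e\times v_\e,\qquad\en:=|\px u_\e|^2+\e|v_\e|^2,\qquad\cE_\e(t):=|\en(0)|_1-2\gamma\int_0^t|v_\e|_2^2\,ds.
\]
For strong solutions, the energy identity is proved in \cite{CX}. We need it at the level of finite energy.

\begin{Lemma}\label{energy}
Almost surely, $|\en(t)|_1\leq\cE_\e(t)$ for every $t$, with equality for almost every $t$. In particular,
\begin{equation}\label{bound}
\sup_{t\leq T}\big(|\px u_\e(t)|_2^2+\e|v_\e(t)|_2^2\big)+\|v_\e\|_0^2\lesssim1.
\end{equation}
Moreover, for every $R\geq1$,
\begin{equation}\label{far}
2\gamma\int_0^T\!\!\int_{|x|>2R}|v_\e|^2dx\,dt\leq\int_{|x|>R}\en(0)\,dx+\frac cR.
\end{equation}
\end{Lemma}

\begin{proof}
The functions $p_\pm:=\sqrt\e\,v_\e\pm\px u_\e$ satisfy, in the weak sense,
\[
dp_\pm=\pm\e^{-1/2}\px p_\pm\,dt+A\,dt+\theta_\e\,dw^\e,\qquad A:=\e^{-1/2}\big((|\px u_\e|^2-\e|v_\e|^2)u_\e-\gamma_0v_\e\big).
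\]
We use the stochastic Fubini theorem, which applies to integrands $h_j(t,x)$ such that $\int\E(\sum_j\int h_j^2dt)^{1/2}dx<\infty$; see \cite{V}. To do so, we stop when the integral of $\en$ over $[0,t]\times[-R,R]$, with $R$ large, reaches a given level, and we remove the stopping at the end.

Let $x_\pm(t):=x\mp t/\sqrt\e$. Testing with $\varphi(\cdot\pm t/\sqrt\e)$, we find that for every $t$, almost surely and for almost every $x$, the value $p_\pm(t,x_\pm(t))$ equals
\[
P_\pm(t,x):=p_\pm(0,x)+\int_0^tA(s,x_\pm(s))\,ds+\sum_j\int_0^t(\theta_\e e_j)(s,x_\pm(s))\,dB_j(s).
\]
For almost every $x$ this is a continuous semimartingale in $\R^3$. Since $p_\pm\cdot u_\e=0$ and $v_\e\cdot\theta_\e=0$, It\^o's formula gives
\[
d|P_\pm|^2=\big(-2\gamma_0\e^{-1/2}p_\pm\cdot v_\e+c_0|v_\e|^2\big)dt+2\,p_\pm\cdot\theta_\e\,dw^\e,\qquad p_\pm\cdot\theta_\e=\pm\px u_\e\cdot\theta_\e,
\]
where the right-hand side is evaluated at $(t,x_\pm(t))$. By the Burkholder--Davis--Gundy and Young inequalities, the stopped process satisfies
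\[
\E\sup_t|P_\pm(t,x)|^2\lesssim_\e|p_\pm(0,x)|^2+\E\int\en(t,x_\pm(t))\,dt.
\]
The right-hand side is locally integrable in $x$. As $|p_\pm\cdot\theta_\e|\leq|P_\pm||v_\e|$, Fubini's theorem applies again.

Take $\omega\in C_c^\infty([0,T]\times\R)$, integrate $d(\omega(t,x_\pm(t))|P_\pm|^2)$ in $x$, and add the two results. The stochastic integrals cancel. Since $|p_+|^2+|p_-|^2=2\en$ and $|p_+|^2-|p_-|^2=4\sqrt\e\,v_\e\cdot\px u_\e$, we get for every $t$, almost surely,
\begin{equation}\label{local}
\ip{\en,\omega}\Big|_0^t+2\gamma\int_0^t\ip{|v_\e|^2,\omega}\,ds=\int_0^t\big(\ip{\en,\pt\omega}-2\ip{v_\e\cdot\px u_\e,\px\omega}\big)\,ds.
\end{equation}
Let $h$ be smooth and nonincreasing, with $h=1$ on $(-\infty,0]$ and $h=0$ on $[1,\infty)$. For $\omega=h(|x|+t/\sqrt\e-R)$, with $R$ large, the right-hand side is nonpositive, because $2\sqrt\e|v_\e\cdot\px u_\e|\leq\en$. Letting $R\to\infty$ and using weak lower semicontinuity, we obtain $|\en(t)|_1\leq\cE_\e(t)$ for all $t$, and hence \eqref{bound}. For $\omega=h(|x|/R-1)$, the right-hand side is then $O(1/R)$. This gives equality for each fixed $t$, almost surely. Subtracting \eqref{local} from this equality gives \eqref{far}.
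\end{proof}

\section{The convergence of $u_\e$ - Proof of Theorem \ref{LLN}}

\subsection{The upper bound}

We set
\[
\delta_\e:=u_\e-u,\qquad F_\e:=\big(|\px u_\e|^2-\e|v_\e|^2\big)u_\e-|\px u|^2u.
\]
Then $d(\e v_\e+\gamma_0\delta_\e)=(\px^2\delta_\e+F_\e)dt+\sqrt\e\,\theta_\e dw^\e$ in $H^{-1}(\R)$. Let $\psi$ be adapted, with paths in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. Mollifying $\psi$ in $x$ and passing to the limit, we get
\begin{equation}\label{test}
\ip{\e v_\e+\gamma_0\delta_\e,\psi}\Big|_0^t=\int_0^t\big(\ip{\e v_\e+\gamma_0\delta_\e,\pt\psi}-\ip{\px\delta_\e,\px\psi}+\ip{F_\e,\psi}\big)ds+\sqrt\e\int_0^t\ip{\psi\cdot\theta_\e,dw^\e}.
\end{equation}
The choice $\psi=\delta_\e$ gives
\begin{equation}\label{rel}
\Big(\frac{\gamma_0}2|\delta_\e|_2^2+\e\ip{v_\e,\delta_\e}\Big)\Big|_0^t+\int_0^t|\px\delta_\e|_2^2\,ds=\int_0^t\big(\e\ip{v_\e,v_\e-\pt u}+\ip{F_\e,\delta_\e}\big)ds+M_\e(t),
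\end{equation}
where $M_\e$ is a martingale. By \eqref{forms} and \eqref{bound}, its quadratic variation is at most $c\,\e\Delta_\e^2$. Since $u_\e\cdot\delta_\e=-u\cdot\delta_\e=|\delta_\e|^2/2$, we have
\[
|\ip{F_\e,\delta_\e}|\leq c\,|\delta_\e|_\infty^2\leq\tfrac12|\px\delta_\e|_2^2+c\,|\delta_\e|_2^2.
\]
Also $\e|\ip{v_\e,\delta_\e}|\leq\frac{\gamma_0}4|\delta_\e|_2^2+c\,\e$. Hence Gronwall's lemma gives, pathwise,
\[
\Delta_\e^2\lesssim\e+|\delta_\e(0)|_2^2+\sup_t|M_\e(t)|.
\]
By \eqref{bound}, the variable $\Delta_\e$ is bounded. As $\E\sup_t|M_\e|^p\lesssim_p\e^{p/2}\,\E\Delta_\e^p$, Young's inequality proves the first part of the theorem.

From now on we also assume Hypothesis \ref{H2}. We have $|\px u|^2u\in X_0$, so the energy estimate for \eqref{ubar} shows that $\bar u_\e$ satisfies \eqref{bound}. The argument above, without $F_\e$ and $M_\e$, applies to $\bar u_\e-u$. Finally,
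\[
F_\e=\big(\px\delta_\e\cdot\px(u_\e+u)-\e|v_\e|^2\big)u_\e+|\px u|^2\delta_\e,
\]
so that $|F_\e|_1\lesssim|\delta_\e|_{H^1}+\sqrt\e|v_\e|_2$. Altogether,
\begin{equation}\label{small}
\Delta_\e+\|\bar u_\e-u\|_1+\|F_\e\|_Y+\|\delta_\e\times v_\e\|_Y=\cO(\sqrt\e),\qquad\|\bar v_\e\|_0\lesssim1.
\end{equation}

\subsection{The kinetic energy and the lower bound}

\begin{Lemma}\label{kinetic}
Let $\cE(t):=|\px u(t)|_2^2$. For every $\tau\in(0,T]$,
\begin{equation}\label{kin}
\sup_{t\in[\tau,T]}\big(|\cE_\e(t)-\cE(t)|+\e|v_\e(t)|_2^2\big)=\cO(\sqrt\e).
\end{equation}
Under Hypothesis \ref{H3}, $\int_0^t|v_\e|_2^2ds\to\frac{\gamma_0}\gamma\int_0^t|\pt u|_2^2ds$ in $L^1(\Omega)$ for every $t$. Moreover, for every $\kappa>0$ there is $\chi\in\cD$ such that
\begin{equation}\label{tails}
\limsup_{\e\to0}\E\|(1-\chi)v_\e\|_0^2+\|(1-\chi)\pt u\|_0^2\leq\kappa.
\end{equation}
\end{Lemma}

\begin{proof}
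By Lemma \ref{energy},
\[
\cE_\e-\cE\geq\e|v_\e|_2^2+|\px\delta_\e|_2^2-2\ip{\delta_\e,\px^2u},
\]
with equality at almost every time. On $[\tau/2,T]$ the last term is bounded by $c\Delta_\e$, and $\cE$ is Lipschitz continuous. Let $h=\tau\sqrt\e/2$. Since $\cE_\e$ is nonincreasing, for $t\geq\tau$ we get
\[
\e|v_\e(t)|_2^2-c\Delta_\e\leq\cE_\e(t)-\cE(t)\leq\frac1h\int_{t-h}^t(\cE_\e-\cE)\,ds+ch\lesssim\frac{\e+\Delta_\e^2}h+\Delta_\e+h.
\]
This proves \eqref{kin}. Hypothesis \ref{H3} gives $\cE_\e(0)\to\cE(0)$, so the second claim follows from \eqref{kin} and \eqref{flowenergy}. This claim controls $v_\e$ near $t=0$ and $t=T$, while \eqref{far} and Hypothesis \ref{H3} control it for large $|x|$. This gives \eqref{tails}.
\end{proof}

To conclude the proof of Theorem \ref{LLN}, we take expectations in \eqref{rel} at $t=T$. We use $\e|\ip{v_\e,\delta_\e}|\leq|\delta_\e|_2^2+\e^2|v_\e|_2^2$ at $t=0$ and $t=T$. By \eqref{kin} and Hypothesis \ref{H3},
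\[
\e\,\E(v_\e,v_\e-\pt u)\leq c\,\E\Delta_\e^2+o(\e).
\]
On the other hand, Lemma \ref{kinetic} and the Cauchy--Schwarz inequality give
\[
\liminf_{\e\to0}\E(v_\e,v_\e-\pt u)\geq\big(\gamma_0/\gamma-\sqrt{\gamma_0/\gamma}\,\big)\|\pt u\|_0^2>0.
\]
This proves the lower bound. \qed

\section{Further uniform estimates}

Let $\Box_\e:=\e\pt^2+\gamma_0\pt-\px^2$. We consider the linear problem
\begin{equation}\label{tel}
\Box_\e\Phi=A+\sqrt\e\,\Theta\,\pt w^\e,\qquad\Phi(0)=\pt\Phi(0)=0.
\end{equation}

\begin{Lemma}\label{telegraph}
Let the adapted processes $A\in Y$, $\Theta\in X_0$ and $(\Phi,\pt\Phi)\in L^\infty(0,T;H^1\times L^2)$ satisfy \eqref{tel}, with deterministic bounds on their norms. Let $G$ be real, continuous and positive definite. Assume that $G\in L^1(\R)$, or that $\Phi,A,\Theta$ are supported in a fixed compact set. Then
\begin{multline}\label{balance}
\e[\pt\Phi(T)]_G^2+[\px\Phi(T)]_G^2+2\gamma_0\int_0^T[\pt\Phi]_G^2\,dt\\
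=\int_0^T\big(2[A,\pt\Phi]_G+[\Theta]^2_{G\Gamma_\e}\big)dt+2\sqrt\e\int_0^T\ip{(G*\pt\Phi)\,\Theta,dw^\e}.
\end{multline}
In particular,
\begin{equation}\label{apriori}
\gamma_0\,\E\int_0^T[\pt\Phi]_G^2\,dt\leq\frac{G(0)}{\gamma_0}\,\E\|A\|_Y^2+\E\int_0^T[\Theta]^2_{G\Gamma_\e}dt.
\end{equation}
\end{Lemma}

\begin{proof}
In the case of compact support, we multiply $G$ by an even cutoff which changes none of the terms. In both cases, convolution with $G$ is then symmetric, and maps $L^1+L^2$ into $L^2\cap L^\infty$. We mollify \eqref{tel} in $x$ and apply It\^o's formula to $\e[\pt\Phi]_G^2+[\px\Phi]_G^2$. The terms $[\pt\Phi,\px^2\Phi]_G$ and $[\px\Phi,\px\pt\Phi]_G$ cancel. Removing the mollification by dominated convergence, and using \eqref{forms}, we get \eqref{balance}. Taking expectations and using Young's inequality, we get \eqref{apriori}.
\end{proof}

We shall also use the version of \eqref{apriori} for a single Fourier mode. Let $\lambda\geq0$, and suppose that $\lambda P'=i\xi Q-\gamma_0P+h$ and $Q'=i\xi P$. Differentiating $\lambda|P|^2+|Q|^2$, we get
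\begin{equation}\label{osc}
\gamma_0\int_0^T|P|^2dt\leq\lambda|P(0)|^2+|Q(0)|^2+\gamma_0^{-1}\int_0^T|h|^2dt.
\end{equation}

Lemma \ref{telegraph} will be applied to localizations of the equations
\begin{equation}\label{boxes}
\Box_\e(u_\e-\bar u_\e)=F_\e+\sqrt\e\,\theta_\e\,\pt w^\e,\qquad\Box_\e(\bar u_\e-u)=-\e\,\pt^2u,
\end{equation}
and of their sum. Let $\rho$ be one of $u_\e-\bar u_\e$, $\bar u_\e-u$ and $\delta_\e$, and let $\phi$ be smooth with compactly supported derivatives. By \eqref{small},
\begin{equation}\label{comm}
\|\Box_\e(\phi\cdot\rho)-\phi\cdot\Box_\e\rho\|_Y=\|\Box_\e\phi\cdot\rho+2\e\,\pt\phi\cdot\pt\rho-2\px\phi\cdot\px\rho\|_Y=\cO(\sqrt\e).
\end{equation}

The part of the noise coefficient that is missing from \eqref{rho} is
\[
\vartheta_\e:=\theta_\e-u\times\bar v_\e=u\times(v_\e-\bar v_\e)+\delta_\e\times v_\e.
\]

\begin{Lemma}\label{osc-bound}
If $\omega$ is the sum of a constant and a scalar function in $\cD$, then
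\[
N_\e(\omega\vartheta_\e)\leq c\,\beta_\e\,\E\|\omega v_\e\|_0^2+c_\omega\,\e,
\]
where $c$ does not depend on $\omega$.
\end{Lemma}

\begin{proof}
We apply \eqref{apriori}, with $G=k\Gamma_\e$, to the components of $\omega(u_\e-\bar u_\e)$. By \eqref{small} and \eqref{comm}, $\|A\|_Y=\cO(\sqrt\e)$. By \eqref{forms} and Lemma \ref{kernel}, $[\omega\theta_\e]^2_{k\Gamma_\e^2}\lesssim\beta_\e|\omega v_\e|_2^2$. Also $N_\e(\Theta)\lesssim\E\|\Theta\|_Y^2$, which is of order $\e$ for $\Theta=(\pt\omega)(u_\e-\bar u_\e)$ and for $\Theta=\omega\,\delta_\e\times v_\e$. Thus the asserted bound holds for $\omega(v_\e-\bar v_\e)$ and for $\omega\,\delta_\e\times v_\e$.

Multiplication by $u(t)$ is bounded on $L^2$ and on $H^1$, uniformly in $t$, and hence on $H^{\a-1}$. Therefore $N_\e(u\times\Theta)\lesssim N_\e(\Theta)$, and the lemma follows.
\end{proof}

\section{Convergence of the quadratic variations}

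For an $\R^3$-valued $\phi\in\cD$ we define
\[
\phi':=\phi\times u\in\cD,\qquad\Phi_\phi:=\phi\cdot\delta_\e,\qquad I_n(\phi):=\int_0^T[\pt\Phi_\phi]_n^2\,dt,\quad n\geq1.
\]
Since $\pt^2u$ is bounded on the support of $\phi$, \eqref{boxes} and \eqref{comm} show that $\Phi_\phi$ solves \eqref{tel}, with
\begin{equation}\label{data}
\Theta=\phi\cdot\theta_\e,\qquad\|A\|_Y=\cO(\sqrt\e),\qquad\|\pt\Phi_\phi\|_0\lesssim1.
\end{equation}
Moreover, since $\phi\cdot(u\times h)=\phi'\cdot h$,
\begin{equation}\label{split}
\phi\cdot\theta_\e=\phi'\cdot\pt u+\pt\Phi_{\phi'}+R_\e,\qquad R_\e:=\phi\cdot(\delta_\e\times v_\e)-\pt\phi'\cdot\delta_\e,
\end{equation}
where $\|R_\e\|_Y=\cO(\sqrt\e)$ and $\|R_\e\|_0\lesssim1$.

\subsection{A hierarchy of energy identities}

\begin{Lemma}\label{hierarchy}
For every $n\geq1$ and $\phi\in\cD$,
\[
2\gamma_0\,I_n(\phi)=\int_0^T[\phi'\cdot\pt u]_{n+1}^2\,dt+I_{n+1}(\phi')+\cO(\e^{1/8}\beta_\e).
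\]
\end{Lemma}

\begin{proof}
We use \eqref{balance} for $\Phi_\phi$, with $G=\Gamma_\e^n$. The terms at time $T$ vanish. For functions supported where $\phi$ is, \eqref{K1} gives
\begin{equation}\label{bilinear}
\int_0^T|[g,h]_n|\,dt\lesssim_n\sqrt{\beta_\e}\,\|g\|_Y\|h\|_0.
\end{equation}
So the term containing $A$ is $\cO(\sqrt{\e\beta_\e})$.

Next, we insert \eqref{split} in $\int[\Theta]_{n+1}^2dt$. By \eqref{bilinear}, the terms containing $R_\e$ are $\cO(\sqrt{\e\beta_\e})$. The same holds for the mixed term, because
\[
\int_0^T[\pt\Phi_{\phi'},\phi'\cdot\pt u]_{n+1}\,dt=-\int_0^T[\Phi_{\phi'},\pt(\phi'\cdot\pt u)]_{n+1}\,dt.
\]
The two remaining terms are those in the statement.

Finally, let $\phi$ vanish for $t\leq\tau$. By \eqref{K1}, used twice, and by \eqref{kin}, the martingale in \eqref{balance} has quadratic variation
\begin{align*}
4\e\int_0^T[(\Gamma_\e^n*\pt\Phi_\phi)\,\Theta]_1^2\,dt&\lesssim\e\sqrt{\beta_\e}\int_\tau^T|\Gamma_\e^n*\pt\Phi_\phi|_\infty^2\,|v_\e|_2^2\,dt\\
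&\lesssim\beta_\e^{3/2}\,\|\pt\Phi_\phi\|_0^2\,\sup_{[\tau,T]}\e|v_\e|_2^2=\cO(\beta_\e^{3/2}\sqrt\e).
\end{align*}
Since $\beta_\e\gtrsim\sqrt\e$, both $\sqrt{\e\beta_\e}$ and $(\beta_\e^{3/2}\sqrt\e)^{1/2}$ are at most $c\,\e^{1/8}\beta_\e$.
\end{proof}

\subsection{The effective covariance}

For $\psi\in C([0,T];H^{1-\a})$, we set
\[
Q_\e(\psi):=\int_0^T[\psi\cdot\vartheta_\e]_1^2\,dt,\qquad V_\e(\psi):=\int_0^T\Big([\psi\cdot(u\times\pt u)]^2_{\Gamma_\e^\perp}+[\psi\cdot\pt u]^2_{\Gamma_\e^\parallel}\Big)dt.
\]
Given real deterministic functions $h_j^\e$ with $\sum_j\int_0^T|h_j^\e|^2dt\leq1$, we also set
\[
C_\e(\psi):=\sum_j\int_0^Th_j^\e\,\ip{\psi\cdot\vartheta_\e,e_j}\,dt.
\]
Thus $Q_\e(\psi)$ is the quadratic variation of $\int\ip{\psi\cdot\vartheta_\e,dw^\e}$, and $C_\e(\psi)$ is its covariation with $\sum_j\int h^\e_jdB_j$.

\begin{Lemma}\label{QV}
Under Hypotheses \ref{H1}--\ref{H3}, for every $\psi\in C([0,T];H^{1-\a})$,
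\[
\E|Q_\e(\psi)-V_\e(\psi)|=o(\beta_\e),\qquad\E|C_\e(\psi)|=o(\sqrt{\beta_\e}).
\]
\end{Lemma}

\begin{proof}
{\em Step 1 - Reduction to $\psi\in\cD$.} Both $Q_\e^{1/2}$ and $V_\e^{1/2}$ are seminorms, and $|C_\e|\leq Q_\e^{1/2}$. By the duality between $H^{1-\a}$ and $H^{\a-1}$, and since $|\Gamma^\perp|+\Gamma^\parallel\lesssim\Gamma^2$,
\[
\E Q_\e(\omega\psi)+V_\e(\omega\psi)\lesssim\sup_t|\psi(t)|^2_{H^{1-\a}}\big(N_\e(\omega\vartheta_\e)+\beta_\e\|\omega\,\pt u\|_0^2\big).
\]
We combine this with Lemma \ref{osc-bound}. For $\omega=1$, it shows that $\beta_\e^{-1}(\E Q_\e+V_\e)$ is a uniformly bounded quadratic form. For $\omega=1-\chi$, together with \eqref{tails}, it shows that $\psi$ may be replaced by $\chi\psi$. As $\chi\psi$ is a limit in $C([0,T];H^{1-\a})$ of elements of $\cD$, we may assume that $\psi=\phi\in\cD$.

Let us apply \eqref{apriori} to $\phi'\cdot(\bar u_\e-u)$, with $G=\Gamma_\e$ and $\Theta=0$. In view of \eqref{small}, \eqref{boxes} and \eqref{comm}, we get $\int[\phi'\cdot(\bar v_\e-\pt u)]_1^2dt\lesssim\e$. Hence \eqref{split} gives
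\begin{equation}\label{replace}
\int_0^T[\phi\cdot\vartheta_\e-\pt\Phi_{\phi'}]_1^2\,dt=\cO(\e).
\end{equation}

{\em Step 2 - Study of $Q_\e$.} Let $\phi^{(1)}:=\phi'$ and $\phi^{(n+1)}:=\phi^{(n)}\times u$. Iterating Lemma \ref{hierarchy}, for every fixed $N\geq2$ we have
\[
I_1(\phi')=\sum_{n=2}^N(2\gamma_0)^{1-n}\int_0^T[\phi^{(n)}\cdot\pt u]_n^2\,dt+(2\gamma_0)^{1-N}I_N(\phi^{(N)})+\cO(\e^{1/8}\beta_\e).
\]
Since $u\times(u\times\pt u)=-\pt u$, the function $\phi^{(n)}\cdot\pt u$ equals $\pm\phi\cdot\pt u$ for even $n$, and $\pm\phi\cdot(u\times\pt u)$ for odd $n$. By \eqref{series}, the full series therefore sums to $V_\e(\phi)$.

We have $|\phi^{(n)}|\leq|\phi|$ and $\|\pt\phi^{(N)}\cdot\delta_\e\|_0=\cO(\sqrt\e)$. So \eqref{K2} bounds the tail of the series and the term with $I_N$, and gives
\[
\limsup_{\e\to0}\beta_\e^{-1}\,\E|I_1(\phi')-V_\e(\phi)|\leq c\,\Big(\frac{c_0}{2\gamma_0}\Big)^N,
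\]
with $c$ independent of $N$. As $c_0<2\gamma_0$, the left-hand side is zero. By \eqref{replace}, $Q_\e(\phi)^{1/2}-I_1(\phi')^{1/2}=\cO(\sqrt\e)$, and the first claim follows.

{\em Step 3 - Study of $C_\e$.} Let $\ell(t,\xi):=\sum_jh_j^\e(t)\ell_j(\xi)$, so that $\int_0^T\!\int|\ell|^2d\mu_\e\,dt\leq1$. Let $\Phi:=\Phi_{\phi'}$, and let $A,\Theta$ be its data in \eqref{data}. By \eqref{replace},
\[
C_\e(\phi)=\int_0^T\!\!\int\pt\hat\Phi(t,\xi)\,\ell(t,\xi)\,\mu_\e(d\xi)\,dt+\cO(\sqrt\e).
\]
Set $K_\xi:=y'$, where $\e y''+\gamma_0y'+\xi^2y=0$, $y(0)=0$ and $y'(0)=1/\e$. Then $|K_\xi|\leq1/\e$, and
\[
\pt\hat\Phi(t,\xi)=\int_0^tK_\xi(t-s)\Big(\hat A(s,\xi)\,ds+\sqrt\e\sum_j\widehat{\Theta e_j}(s,\xi)\,dB_j(s)\Big).
\]
By \eqref{osc}, convolution with $K_\xi$ has norm at most $1/\gamma_0$ on $L^2(0,T)$. Hence the real deterministic function
\[
g(s,x):=\int e^{-ix\xi}\int_s^TK_\xi(t-s)\,\ell(t,\xi)\,dt\,\mu_\e(d\xi)
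\]
satisfies $\int_0^T|g|_\infty^2ds\leq c_0/\gamma_0^2$. Fubini's theorem gives
\[
C_\e(\phi)=\int_0^T\ip{A,g}\,ds+\sqrt\e\int_0^T\ip{g\,\Theta,dw^\e}+\cO(\sqrt\e).
\]
The first integral is $\cO(\sqrt\e)$. By \eqref{K1} and \eqref{kin}, the stochastic term has quadratic variation at most
\[
c\sqrt{\beta_\e}\,\sup_{[\tau,T]}\e|v_\e|_2^2=\cO(\sqrt{\e\beta_\e}),
\]
where $\phi$ vanishes for $t\leq\tau$. Thus $C_\e(\phi)=\cO(\e^{1/8}\sqrt{\beta_\e})$.
\end{proof}

\section{Fluctuations of $u_\e$ - Proof of Theorem \ref{CLT}}

\subsection{Reduction to a stochastic integral}

\begin{Lemma}\label{reduction}
We have $\delta_\e=\gamma_0\,\cU_0\iota_\e+\sqrt\e\,\cI(\theta_\e,w^\e)+r_\e$, with $\E\|r_\e\|_\a^2\lesssim\e^{2-\a}=o(b_\e^2)$.
\end{Lemma}

\begin{proof}
We have
\[
F_\e-L\delta_\e=2(\px u\cdot\px\delta_\e)\delta_\e+\big(|\px\delta_\e|^2-\e|v_\e|^2\big)u_\e,
\]
so that $\int_0^T|F_\e-L\delta_\e|_1dt\lesssim\Delta_\e^2+\e$. For $g\in X_0$, we take $\psi=\Psi g$ and $t=T$ in \eqref{test}. This gives
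\[
(r_\e,g)=\e\,(v_\e,\pt\psi)+\int_0^T\ip{F_\e-L\delta_\e,\psi}\,dt.
\]
Letting $g$ vary in a countable dense set, we obtain $\|r_\e\|_0=\cO(\e)$ from Lemma \ref{linear}. The same lemma, with $r=1$, gives
\[
\E\|r_\e\|_1^2\lesssim\E\Delta_\e^2+|\iota_\e|_2^2+\e\,\E\|\theta_\e\|_0^2\lesssim\e.
\]
We conclude by interpolation, since $b_\e^2\gtrsim\e^{3/2}$ and $\a<1/2$.
\end{proof}

We set
\[
y_\e:=\beta_\e^{-1/2}\,\cI(\vartheta_\e,w^\e),\qquad z_\e:=b_\e^{-1}\zeta_\e.
\]
Then $u_\e-u-\varrho_\e=b_\e y_\e+r_\e$, and \eqref{size} follows from \eqref{iso} and Lemma \ref{osc-bound}, with $\omega=1$.

By \eqref{iso} and Lemma \ref{kernel}, $\E\|\zeta_\e\|_\a^2\lesssim b_\e^2$. Conversely, let $\nu_\e$ be the spectral measure of $\Gamma^\parallel_\e$. As $\hat k(\xi-\xi')\gtrsim\hat k(\xi)\hat k(\xi')$, we have
\[
(\hat k*\nu_\e)(\xi)\gtrsim\hat k(\xi)\int k\,\Gamma_\e^\parallel\,dx\gtrsim\hat k(\xi)\,\beta_\e.
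\]
So \eqref{iso} gives $\E\|\zeta_\e\|_\a^2\gtrsim b_\e^2$ when $u_0$ is not constant.

\subsection{Conclusion of the proof}

The two limits in \eqref{main} follow from \eqref{joint}, with $\Xi_\e=0$ and with $\Xi_\e=(\varrho_\e-\E\varrho_\e)/(s_\e+b_\e)$. Thus it remains to show that, along any sequence $\e\to0$,
\begin{equation}\label{goal}
\cW\big((\Xi_\e,y_\e),(\Xi_\e,z_\e)\big)\to0.
\end{equation}

{\em Step 1 - Compactness.} We claim that for every $\kappa>0$ there is an orthogonal projection $\Pi$ of finite rank in $X_\a$ such that
\begin{equation}\label{proj}
\limsup_{\e\to0}\big(\E\|(1-\Pi)y_\e\|_\a^2+\E\|(1-\Pi)z_\e\|_\a^2\big)\lesssim\kappa.
\end{equation}
Take $\chi$ as in \eqref{tails}, supported in $|x|\leq R$. By Lemma \ref{osc-bound}, the contribution of $(1-\chi)\vartheta_\e$ to $y_\e$ has second moment at most $c\kappa+o(1)$. Fix $\a'\in(\a,1/2)$. By Rellich's theorem and Lemma \ref{linear}, the set
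\[
S:=\big\{\cU_sh\ :\ s\in[0,T],\ \operatorname{supp}h\subset[-R,R],\ |h|_{H^{\a'-1}}\leq1\big\}
\]
is relatively compact in $X_\a$. We choose $\Pi$ so that $\|(1-\Pi)\rho\|_\a^2\leq\kappa$ for $\rho\in S$. Then
\[
\E\|(1-\Pi)\cI(\chi\vartheta_\e,w^\e)\|_\a^2\leq\kappa\,\E\int_0^T\sum_j|\chi\vartheta_\e e_j|^2_{H^{\a'-1}}dt\leq\kappa\,(c\,\beta_\e+c_\chi\,\e),
\]
by Lemma \ref{osc-bound} with $\a'$ in place of $\a$; here we take $0\leq\chi\leq1$. The same argument applies to $z_\e$. In that case Lemma \ref{osc-bound} is replaced by the bound $[\Theta]^2_{kG_\e}\lesssim\beta_\e|\Theta|_2^2$, for $G=\Gamma^\perp$ and $G=\Gamma^\parallel$.

\smallskip
{\em Step 2 - The case $\mathcal K=\R^d$.} By \eqref{proj}, it is enough to prove \eqref{goal} for $\Pi y_\e$ and $\Pi z_\e$. Passing to a subsequence, we may assume that the covariance matrix of the Gaussian vector $(\Xi_\e,\Pi z_\e)$ converges. Every linear functional of $(\Xi_\e,\Pi y_\e)$ has the form
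\[
a\cdot\Xi_\e+(y_\e,g)=a\cdot\Xi_\e+\beta_\e^{-1/2}\int_0^T\ip{\Psi g\cdot\vartheta_\e,dw^\e},\qquad a\in\R^d,\quad g\in X_{-\a}.
\]
This is the terminal value of a continuous martingale. By Lemma \ref{QV}, its quadratic variation differs by $o(1)$ in $L^1(\Omega)$ from
\[
\E(a\cdot\Xi_\e)^2+\beta_\e^{-1}V_\e(\Psi g)=\E\big(a\cdot\Xi_\e+(z_\e,g)\big)^2,
\]
which converges to a constant. By the Dambis--Dubins--Schwarz theorem, the functional converges in law to the centered Gaussian variable with this variance. Its second moment converges as well. The Cram\'er--Wold theorem now gives \eqref{goal}.

\smallskip
{\em Step 3 - General $\mathcal K$.} We use Talagrand's inequality \cite{T}. If $\mathsf g$ is a Gaussian measure on a Hilbert space, with covariance operator at most $\lambda$, then every probability measure $\nu$ satisfies $\cW(\nu,\mathsf g)^2\leq2\lambda\operatorname{Ent}(\nu|\mathsf g)$.

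Fix $\kappa>0$. By Steps 1 and 2, the sequence of laws of $y_\e$ is relatively compact for $\cW$. Hence there are $N\in\mathbb N$ and random variables $\tilde y_\e$, each taking at most $N$ values, with $\E\|y_\e-\tilde y_\e\|_\a^2\leq\kappa^2$. For $\lambda>0$, we write $\Xi_\e=\Xi_\e'+\Xi_\e''$, where $\Xi'_\e$ is the projection on the eigenvectors of the covariance with eigenvalues larger than $\lambda$. The two parts are independent, and $\Xi'_\e$ lives in dimension at most $1/\lambda$.

Given $\Xi'_\e$ and the event $\{\tilde y_\e=y\}$, the law of $\Xi''_\e$ has density at most $1/\pi_y$ with respect to its unconditional law, where $\pi_y:=\P(\tilde y_\e=y\,|\,\Xi_\e')$. Its relative entropy is therefore, on average, at most
\[
\E\sum_y\pi_y\log(1/\pi_y)\leq\log N.
\]
So we can replace $\Xi''_\e$ by a copy independent of $(\Xi'_\e,\tilde y_\e)$, at a cost of at most $\sqrt{2\lambda\log N}$ in the distance $\cW$. Applying Step 2 to $\Xi'_\e$, we get
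\[
\limsup_{\e\to0}\cW\big((\Xi_\e,y_\e),(\Xi_\e,z_\e)\big)\leq2\kappa+\sqrt{2\lambda\log N}.
\]
We let $\lambda\to0$ and then $\kappa\to0$. \qed

\section{Back to the fractional noise - Proof of Theorems \ref{frac} and \ref{second}}

\subsection{The initial layer}\label{sec-layer}

Let $\varrho_\e^0$ solve \eqref{rho} with $\pt u$ in place of $\bar v_\e$, and let
\[
d_\e(\xi):=|\widehat{Du_0^\e}(\xi)-\widehat{Du_0}(\xi)|^2+\e\,|\widehat{v_0^\e}(\xi)|^2+(1\wedge\e\xi^2)\,|\widehat{Du_0}(\xi)|^2.
\]

\begin{Lemma}\label{layer}
For every finite $\mu$,
\[
\E\|\varrho_\e-\varrho_\e^0\|_\a^2\lesssim\e^2+\e\int(\hat k*\mu_\e)\,d_\e\,d\xi.
\]
\end{Lemma}

\begin{proof}
We have $|\hat k*\mu_\e|_1\lesssim1$ and $N_\e(u\times\Theta)\lesssim N_\e(\Theta)$. By \eqref{iso}, it is then enough to prove that, for almost every $\xi$,
\begin{equation}\label{mode}
\int_0^T|P_\e-P_0|^2dt\lesssim\e+d_\e(\xi),\qquad P_\e:=\widehat{\bar v_\e}(\cdot,\xi),\quad P_0:=\widehat{\pt u}(\cdot,\xi).
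\end{equation}
Let $f:=|\px u|^2u$. Together with the transforms of $\px\bar u_\e$ and $\px u$, the functions $P_\e$ and $P_0$ solve the system in \eqref{osc}, with $h=\hat f$, and with $\lambda=\e$ and $\lambda=0$ respectively. Let $(\tilde P,\tilde Q)$ solve it with
\[
\lambda=0,\qquad\tilde h:=(1\wedge t/\e)\,\hat f,\qquad\tilde Q(0):=\mathbf 1_{\{\e\xi^2\leq1\}}\,\widehat{Du_0}(\xi).
\]
Then $\gamma_0\tilde P(0)=i\xi\tilde Q(0)$. By Lemma \ref{flow}, $|\hat f|\lesssim1$ and $|\pt\hat f|\lesssim1/t$, so that
\[
\int_0^T\big(|\tilde h-\hat f|^2+\e^2|\tilde h'|^2\big)dt\lesssim\e.
\]
We apply \eqref{osc} with $\lambda=0$ to $\tilde P-P_0$ and to $\tilde P'$. This gives
\[
\int_0^T\big(|\tilde P-P_0|^2+\e^2|\tilde P'|^2\big)dt\lesssim\e+|\tilde Q(0)-\widehat{Du_0}|^2+\e^2\xi^4|\tilde Q(0)|^2\lesssim\e+d_\e.
\]
Finally, $P_\e-\tilde P$ solves the system with $\lambda=\e$ and $h=\hat f-\tilde h-\e\tilde P'$, and its initial energy is at most $c\,d_\e$. A third application of \eqref{osc} gives \eqref{mode}.
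\end{proof}

Let us prove Remark \ref{nolayer}. For fixed data, we have to show that
\[
\int(\hat k*\mu_\e)(\xi)\,(1\wedge\e\xi^2)\,|\widehat{Du_0}|^2d\xi=o(\beta_\e).
\]
If $Du_0\in H^{1/4}$, this follows by dominated convergence from $\hat k*\mu_\e\leq|k\Gamma_\e|_1\lesssim\sqrt{\beta_\e}$ and $1\wedge\e\xi^2\leq\e^{1/4}|\xi|^{1/2}$. Under Hypothesis \ref{H4}, the function $(1\wedge\xi^2)m(\xi)$ is bounded. Splitting the convolution into the regions $|\xi'|\geq|\xi|/2$ and $|\xi'|<|\xi|/2$, we get
\[
(\hat k*\mu_\e)(\xi)\,(1\wedge\e\xi^2)\lesssim\sqrt\e+\hat k(\xi)(1\wedge\e\xi^2)\lesssim\sqrt\e.
\]
The left-hand side is $O(\e)$ for fixed $\xi$, so dominated convergence applies again.

\subsection{Proof of Theorem \ref{frac}}\label{sec-frac}

\begin{Lemma}\label{gauss}
Let $\Theta\in X_0$ be deterministic. Let $W_\e$ and $W$ have spectral densities $n_\e$ and $n$, with $n_\e\to n$ almost everywhere and $n_\e\lesssim1+|\xi|^{-\lambda}$ for some $\lambda\in[0,1)$. Then $\cI(\Theta,W_\e)\to\cI(\Theta,W)$ for $\cW$.
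\end{Lemma}

\begin{proof}
We realize both noises as Fourier multipliers of one white noise, so that $W_\e-W$ has density $(\sqrt{n_\e}-\sqrt n)^2$. The upper bound in \eqref{iso} is the integral of this density against $\int_0^T\hat k*|\hat\Theta|^2dt\in L^1\cap L^\infty$. It tends to zero by dominated convergence.
\end{proof}

{\em The case $H>1/2$.} The density of $\mu_\e$ is $\sqrt\e\,m(\sqrt\e\,\xi)$, and $m\lesssim1+|\xi|^{1-2H}$. Hence
\[
\hat k*\mu_\e\lesssim\sqrt\e+\e^{1-H}q,\qquad q:=\hat k*|\cdot|^{1-2H},
\]
where $q$ is bounded and vanishes at infinity. It follows that
\[
\beta_\e\lesssim\int\hat k*\mu_\e\,d\mu_\e\lesssim\sqrt\e+\e^{1-H}\int q(\xi/\sqrt\e)\,\mu(d\xi)=o(\e^{1-H}).
\]
By \eqref{size}, $\e^{H/2-1}(u_\e-u-\varrho_\e)\to0$ in $L^2(\Omega;X_\a)$. In particular,
\begin{equation}\label{mean}
\e^{H/2-1}\,\E(u_\e-u)=\gamma_0\,\cU_0\big(\e^{H/2-1}\iota_\e\big)+o(1).
\end{equation}
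Since $\|\cU_0h\|_\a\asymp|h|_{H^{\a-1}}$, the condition on $\iota_\e$ is necessary.

Conversely, this condition and $|u_0^\e-u_0|_2=o(\sqrt\e)$ imply that $\sqrt\e\,v_0^\e\to0$ in $H^{-1}$. So $d_\e$ is bounded in $L^1$ and tends to zero in $L^1_{\rm loc}$, and $\int q\,d_\e\to0$. By Lemma \ref{layer}, we may replace $\varrho_\e$ with $\varrho_\e^0$. Lemma \ref{gauss}, with $n_\e=\e^{H-1/2}m(\sqrt\e\,\cdot)$, identifies the limit. For the noise \eqref{coupling}, the difference $\eta_\e*w^H-w^H$ has density $a_H|\hat\eta(\sqrt\e\,\xi)-1|^2|\xi|^{1-2H}$. The same lemma, with $n=0$, then gives convergence in mean square.

\smallskip
{\em The case $H\leq1/2$, or $\Gamma\in L^1$.} Now $m$ is bounded, and continuous at the origin. Thus $\hat k*\mu_\e\lesssim\sqrt\e$ and $\Gamma\in L^2$, so that $s_\e+b_\e\lesssim\e^{3/4}$. Hypothesis \ref{H3} gives $\int d_\e\to0$. By Lemma \ref{layer} and \eqref{main}, it is therefore enough to find the limit of $\e^{-3/4}(\varrho_\e^0+\zeta_\e)$.

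This process is driven by three independent noises, whose densities are $m(\sqrt\e\,\cdot)$, $m^\perp(\sqrt\e\,\cdot)$ and $m^\parallel(\sqrt\e\,\cdot)$. Here $m^\perp$ and $m^\parallel$ are the spectral densities of $\Gamma^\perp,\Gamma^\parallel\in L^1$. They are bounded and continuous, with $2\pi m^\perp(0)=\int\Gamma^\perp$ and $2\pi m^\parallel(0)=\int\Gamma^\parallel$. Standard white noise has density $1/(2\pi)$, so Lemma \ref{gauss} gives \eqref{limW}, with the stated constants. As before, for the noise \eqref{coupling} with $H=1/2$, the term $\e^{-3/4}\varrho_\e$ converges in mean square. \qed

\subsection{Proof of Theorem \ref{second}}

By \eqref{main}, we only have to study $\zeta_\e$. If $H<3/4$, then $m\in L^2$. Hence $\Gamma\in L^2$, and the argument just given applies.

If $H\geq3/4$, then $\Gamma\notin L^2$, so that $\sqrt\e=o(\beta_\e)$. As $\Gamma$ vanishes at infinity, it follows that $|k\Gamma_\e^3|_1=o(\beta_\e)$. The covariances $\Gamma^\perp$ and $\Gamma^\parallel-\Gamma^2/(2\gamma_0)$ are bounded by $c|\Gamma|^3$. By \eqref{iso}, they contribute $o(b_\e)$ to $\zeta_\e$. What remains is $\cI(\pt u,W_\e)$, where $W_\e$ has density
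\[
(2\gamma_0)^{-1}\,\e^{3/2}\,(m*m)(\sqrt\e\,\xi).
\]
Restricting $m$ to a neighborhood of the origin changes $m*m$ by a bounded function. Hence $m*m$ is bounded away from the origin and, as $\xi\to0$,
\[
(m*m)(\xi)\sim2a_H^2\log(1/|\xi|)\quad\text{if }H=\tfrac34,\qquad(m*m)(\xi)\sim a_H^2c_H|\xi|^{3-4H}\quad\text{if }H>\tfrac34.
\]
After division by $\e^{3/2}|\log\e|$, respectively by $\e^{3-2H}$, the density of $W_\e$ satisfies the assumptions of Lemma \ref{gauss}. Its limit is $a_H^2/(2\gamma_0)$, respectively $a_H^2c_H|\xi|^{3-4H}/(2\gamma_0)$. Finally, $b_\e^2\asymp\e^{3/2}\int\hat k(\xi)(m*m)(\sqrt\e\,\xi)d\xi$ is of the order of these normalizations, so that the errors $o(b_\e)$ are negligible. \qed

\subsection{Hypothesis \ref{H3} cannot be omitted}

Assume Hypothesis \ref{H4}, with $H\leq1/2$. Choose $\xi_0\neq0$ so that $m$ is bounded below by a positive constant near $\xi_0$. Let $\mathbf n,\mathbf t$ be orthonormal vectors, and let $\varphi\neq0$ be real, with $\hat\varphi\in C_c^\infty(\R)$. We take
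\[
u_0^\e=u_0\equiv\mathbf n,\qquad v_0^\e(x)=\e^{-1/2}\varphi(x)\cos(\xi_0x/\sqrt\e)\,\mathbf t.
\]
Hypotheses \ref{H1} and \ref{H2} hold, and $|\iota_\e|_{H^{\a-1}}\lesssim\e^{1-\a/2}=o(\e^{3/4})$. Since $\pt u=0$, the limit in Theorem \ref{frac} would be zero.

We apply \eqref{apriori} to $\E(u_\e-\bar u_\e)$, for which $\Theta=0$. As in Lemma \ref{osc-bound}, this gives $N_\e(\E\vartheta_\e)\lesssim\e$. On the support of $\widehat{v_0^\e}$, we have $\hat k*\mu_\e\gtrsim\sqrt\e$, and $|\widehat{\bar v_\e}(t)|\geq|\widehat{v_0^\e}|/2$ for $t\leq c\,\e$. By \eqref{iso} and Jensen's inequality, for small $\e$,
\[
\E\|\cI(\theta_\e,w^\e)\|_\a^2\gtrsim\int_0^{T/2}[\E\theta_\e]^2_{k\Gamma_\e}dt\geq\frac12\int_0^{T/2}[\mathbf n\times\bar v_\e]^2_{k\Gamma_\e}dt-c\,\e\gtrsim\sqrt\e.
\]
Lemma \ref{reduction} then gives $\E\|u_\e-u\|_\a^2\gtrsim\e^{3/2}$. So $\e^{-3/4}(u_\e-u)$ does not converge to zero for $\cW$.

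\appendix

\section{The heat flow and the existence of solutions}

\subsection{Regularity of the heat flow}

Existence and uniqueness for \eqref{heat} are in \cite[Theorems 3.1 and 3.6]{CX}. We recall the standard argument that gives the smoothing estimates as well.

\begin{Lemma}\label{flow}
Let $u_0\in M$ and $f:=|\px u|^2u$. The solution of \eqref{heat} takes values in $\mathbb S^2$, is smooth for $t>0$, and satisfies $u-u_0\in C([0,T];H^1)$ and $f,\pt u,\px^2u\in X_0$. Moreover,
\begin{equation}\label{flowenergy}
|\px u(t)|_2^2+2\gamma_0\int_0^t|\pt u|_2^2\,ds=|Du_0|_2^2,
\end{equation}
and, for $t\in(0,T]$ and $j\geq1$,
\[
|\px^ju(t)|_2\lesssim_jt^{-(j-1)/2},\qquad|\pt u(t)|_2\lesssim t^{-1/2},\qquad|\pt f(t)|_1\lesssim t^{-1}.
\]
\end{Lemma}

\begin{proof}
Fix $n\geq2$ and $t_0\leq1$, and consider the norm
\[
\sup_{t\leq t_0}\Big(|u(t)|_\infty+\sum_{j=1}^nt^{(j-1)/2}|\px^ju(t)|_2\Big).
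\]
On a ball of this norm, Leibniz's rule gives $|\px^if(t)|_1\lesssim t^{-i/2}$ for $i<n$, together with the corresponding Lipschitz bound. Hence the $j$-th derivative of the Duhamel term has $L^2$ norm at most
\[
c\int_0^{t/2}(t-s)^{-j/2-1/4}ds+c\int_{t/2}^t(t-s)^{-3/4}s^{-(j-1)/2}ds\lesssim t^{1/4}\,t^{-(j-1)/2}.
\]
The Duhamel term itself is $O(t^{1/2})$ in $L^2\cap L^\infty$. The contraction principle gives a solution on an interval whose length depends only on $n$ and $|Du_0|_2$, and $u-u_0$ is continuous in $H^1$.

The bounded function $h=|u|^2-1$ solves $\gamma_0\pt h=\px^2h+2|\px u|^2h$, and $|\px u|_\infty^2\lesssim t^{-1/2}$. So $h=0$. Multiplying \eqref{heat} by $\pt u$ gives \eqref{flowenergy}, which allows us to iterate up to time $T$. Next, $|f|_2\lesssim t^{-1/4}$, so that $f$ and $\px^2u=\gamma_0\pt u-f$ belong to $X_0$. Finally, the equation gives $|\pt u|_2\lesssim t^{-1/2}$ and $|\px\pt u|_2\lesssim t^{-1}$, and we have $|\pt f|_1\lesssim|\px\pt u|_2+|\pt u|_\infty$.
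\end{proof}

\subsection{Solutions of finite energy}

The following compactness argument rests on the conservation law of Shatah \cite{S}. For stochastic wave maps it was developed in \cite{BO13}; see also \cite{BO11}.

\begin{Lemma}\label{existence}
Let $\mu$ be finite, $u_0^\e\in M$ and $v_0^\e\in L^2(\R)$, with $u^\e_0\cdot v^\e_0=0$. Then \eqref{SPDE} has a solution on some stochastic basis.
\end{Lemma}

\begin{proof}
We fix $\e$. We approximate $\mu$ weakly by symmetric measures of mass $c_0$ with a density and a finite second moment. Their covariances $\Gamma^{(n)}$ converge to $\Gamma$ locally uniformly. We approximate the data in $H^1\times L^2$ by mollification and projection. The corresponding strong solutions $(u^n,v^n)$ satisfy \eqref{bound} uniformly in $n$, and
\begin{equation}\label{cons}
\e\,d(u^n\times v^n)=\big(\px(u^n\times\px u^n)-\gamma_0\,u^n\times v^n\big)dt-\sqrt\e\,v^n\,dw^{\e,n}.
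\end{equation}
By \eqref{bound} and \eqref{SPDE}, the maps $u^n$ are equicontinuous, and the $v^n$ have bounded moments in $C^{1/4}([0,T];H^{-1})$. By Skorokhod's theorem, we may thus assume that almost surely $u^n\to u_\e$ locally uniformly, and $(\px u^n,v^n)\to(\px u_\e,v_\e)$ weakly in $L^2$, uniformly in time.

When \eqref{cons} is tested against $\varphi\in C_c^\infty(\R)$, its drift converges. So does its quadratic variation $\e\int[\varphi\cdot v^n]^2_{\Gamma_\e^{(n)}}dt$, because a continuous kernel defines a compact operator on a bounded interval. These quantities are uniformly bounded, so the martingale property passes to the limit. By the martingale representation theorem, $(u_\e,v_\e)$ satisfies \eqref{cons} with a noise $w^\e$ of covariance $\Gamma_\e$, on an extension of the probability space.

As in \eqref{test}, we may test this identity against $u_\e\times\varphi$. Since $(u_\e\times v_\e)\cdot(u_\e\times\varphi)=v_\e\cdot\varphi$, and $(u_\e\times h)\times h=-|h|^2u_\e$ for $h\perp u_\e$, the result is the weak form of \eqref{SPDE}.
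\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS} G. Basile, S. Olla, H. Spohn, {\em Energy transport in stochastically perturbed lattice dynamics}, Arch. Ration. Mech. Anal. 195 (2010), 171--203.

\bibitem{BM} P. Breuer, P. Major, {\em Central limit theorems for non-linear functionals of Gaussian fields}, J. Multivariate Anal. 13 (1983), 425--441.

\bibitem{BC} Z. Brze\'zniak, S. Cerrai, {\em Stochastic wave equations with constraints: well-posedness and Smoluchowski--Kramers diffusion approximation}, Comm. Math. Phys. 406 (2025), article 223.

\bibitem{BO07} Z. Brze\'zniak, M. Ondrej\'at, {\em Strong solutions to stochastic wave equations with values in Riemannian manifolds}, J. Funct. Anal. 253 (2007), 449--481.

\bibitem{BO11} Z. Brze\'zniak, M. Ondrej\'at, {\em Weak solutions to stochastic wave equations with values in Riemannian manifolds}, Comm. Partial Differential Equations 36 (2011), 1624--1653.

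\bibitem{BO13} Z. Brze\'zniak, M. Ondrej\'at, {\em Stochastic geometric wave equations with values in compact Riemannian homogeneous spaces}, Ann. Probab. 41 (2013), 1938--1977.

\bibitem{CX} S. Cerrai, M. Xie, {\em Parabolic scaling of a stochastic wave map with co-normal noise: limit and fluctuations}, arXiv:2506.06520.

\bibitem{CX2} S. Cerrai, M. Xie, {\em The small-mass limit for some constrained wave equations with nonlinear conservative noise}, Electron. J. Probab. 30 (2025).

\bibitem{GRZ} Y. Gu, L. Ryzhik, O. Zeitouni, {\em The Edwards--Wilkinson limit of the random heat equation in dimensions three and higher}, Comm. Math. Phys. 363 (2018), 351--388.

\bibitem{JLTZ} N. Jiang, Y.-L. Luo, S. Tang, A. Zarnescu, {\em A scaling limit from the wave map to the heat flow into $\mathbb S^2$}, arXiv:1801.01256.

\bibitem{LXYZ} Y. Li, L. Xie, L. Yang, Q. Zhang, {\em Central limit theorem for the Smoluchowski--Kramers approximation}, arXiv:2610.30835.

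\bibitem{PZ} S. Peszat, J. Zabczyk, {\em Stochastic evolution equations with a spatially homogeneous Wiener process}, Stochastic Process. Appl. 72 (1997), 187--204.

\bibitem{S} J. Shatah, {\em Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{T} M. Talagrand, {\em Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{V} M. Veraar, {\em The stochastic Fubini theorem revisited}, Stochastics 84 (2012), 543--551.

\end{thebibliography}

\end{document}
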